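\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\Prb}{\operatorname{\mathbf{Pr}}}
\newcommand{\nul}{\varnothing}
\newcommand{\poly}{\mathcal P}
\newcommand{\mech}{\mathcal M}
\DeclareMathOperator{\OPT}{OPT}

\title{Marginal Revenue and Dominant Strategies\\ for Arbitrary Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{AFHH13} proposed marginal revenue maximization as a recipe for selling to agents with multi-dimensional and non-linear preferences. Their guarantee for downward-closed environments needs an assumption that excludes budgets, and their general implementation is only Bayesian incentive compatible. This paper studies what is possible when the $n$ agents are assumed only to maximize expected utility.

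The recipe itself can lose a factor of nearly $\sqrt n$. We repair it by giving each agent a random cap on her probability of service and maximizing marginal revenue over lotteries that respect the caps. The resulting mechanism is built from single-agent pricings and has dominant strategies. It is an $O(\log n)$ approximation to the optimal Bayesian mechanism in every downward-closed service constrained environment.

We then prove an approximate equivalence of Bayesian and dominant-strategy implementation for all preferences. In these environments every Bayesian mechanism has a dominant-strategy copy that gives each type her original interim outcome with probability $\delta=\Omega(\log\log n/\log n)$, and nothing otherwise. This rate is optimal, even if only the revenue is to be preserved. When feasibility distinguishes $d$ ways of serving an agent, we obtain $\delta=\Omega(1/\log(nd))$. The transformation is black-box, never consults the utility functions, and makes a number of calls independent of the sizes of the type spaces.
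\end{abstract}

\section{Introduction}

A monopolist with limited supply should send each unit wherever it adds the most revenue. \citet{BR89} recognized the optimal auction of \citet{M81} as an instance of this rule. \citet{AFHH13}, henceforth AFHH, asked how much of the rule survives for agents with multi-dimensional types, budgets, or aversion to risk. They consider \emph{service constrained environments}, where feasibility restricts only the set of agents who are served. An agent's preferences over how she is served and what she pays are arbitrary.

For matroid constraints, the marginal revenue mechanism of AFHH is an $e/(e-1)$ approximation. For general downward-closed constraints they prove an $O(\log n)$ bound, provided that the agents are \emph{revenue scalable}: halving all service probabilities halves the optimal revenue. An agent with a budget need not be scalable, since she may spend all of it on a small chance of service. Moreover, their implementation for general agents is Bayesian rather than dominant-strategy.

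Two questions remain. Is some form of marginal revenue maximization good for \emph{all} preferences and \emph{all} downward-closed constraints? And what is lost by asking for dominant strategies? For linear single-dimensional agents nothing is lost \citep{MV10,GGKMS13}, but this equivalence fails for general preferences. We answer both questions. The following example shows the obstacle and the remedy.

\begin{description}
\item[Renting a hall.] There are $k$ clubs with $k$ members each, and a hall that can host one club. Every member values attendance at $k$ and has a budget of $1$. The seller can raffle the hall among the clubs and charge everyone $1$, for revenue $k^2$. The marginal revenue mechanism instead gives each member marginal revenue $k$ with probability $1/k$, and zero otherwise. The best club has $O(\log k)$ members with positive marginal revenue in expectation, so the revenue is $O(k\log k)$.
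\item[Renting a hall with caps.] Suppose that each member's marginal revenue is treated as a bid for a $1/k$ chance of attending. All bids can then be accepted together, and the raffle is recovered. In general the right chance depends on the agent's type and on her competitors. We show that it suffices to guess it at random, separately for each agent.
\end{description}

\paragraph{Approach.}
A revenue curve gives the most that can be earned from one agent with a given ex ante probability of service. We add a second parameter, a \emph{cap} on the probability with which any one type is served. The \emph{capped marginal revenue mechanism} has four steps.
\begin{enumerate}
\item Draw a cap for each agent uniformly from $O(\log n)$ powers of two.
\item Map her type to a quantile, and evaluate the derivative of her capped revenue curve there.
\item Choose the lottery over feasible sets that maximizes marginal revenue subject to the caps.
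\item Give each agent her outcome from the single-agent pricing at her critical quantile.
\end{enumerate}
Apart from the range of caps, an agent's bid is \emph{context free} in the sense of AFHH: it does not depend on the other agents or on the feasibility constraint.

The analysis must turn probabilities that hold on average over the other agents' types into probabilities that hold for their actual types. The main observation is that an event of probability $1/\mathrm{poly}(n)$ is hardly affected by revealing a random $1/\log n$ fraction of the types. About this fraction of the agents guess the right cap. The loss from guessing and the loss from dominant strategies are therefore a single logarithmic factor, not a product of two.

\paragraph{Results.}
All of the following hold for independent agents with arbitrary expected-utility preferences.
\begin{description}
\item[Marginal revenue.] In downward-closed service constrained environments the mechanism of AFHH can lose a factor $\Omega(\sqrt n\,\log\log n/\log n)$ (Proposition~\ref{p:mr}). The capped mechanism has dominant strategies and loses $O(\log n)$ (Theorem~\ref{t:main}).
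\item[The price of dominant strategies.] In these environments every Bayesian mechanism has a dominant-strategy copy at scale $\Omega(\log\log n/\log n)$ (Theorem~\ref{t:tight}). The copy preserves this fraction of every objective that is a sum over agents. A matching bound holds for revenue, already for i.i.d.\ agents with two values and a public budget (Proposition~\ref{p:gap}). So the worst-case gap between Bayesian and dominant-strategy revenue is $\Theta(\log n/\log\log n)$.
\item[Beyond service constraints.] In any downward-closed environment where feasibility distinguishes $d$ ways of serving each agent, there is a copy at scale $\Omega(1/\log(nd))$. Given the interim outcomes of the reported types, it uses $O((nd)^2\log(nd))$ runs of the original mechanism (Theorem~\ref{t:general}).
\end{description}

These results should be compared with three lines of work. First, \citet{AFHHM12} and \citet{CDW12} compute optimal Bayesian mechanisms, using weights that come from a joint optimization over all agents.

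Second, \citet{CMM11} give lottery mechanisms for budgeted agents in matroid environments. \citet{FHL} give dominant-strategy auctions of identical units for general non-linear agents. Their guarantee is the product of a factor that depends on the utility model and the loss from relaxing feasibility to hold ex ante. In the hall example the latter loss is polynomial. Our bounds have neither factor.

Third, exact Bayesian and dominant-strategy equivalence extends to some non-linear utilities \citep{KL19}, but it fails with two items \citep{Y17} and with budgets \citep{FH18}. Constant-factor revenue comparisons are known for quasi-linear agents with independent items \citep{Y15,CZ17}. We know of no earlier comparison that covers all preferences and all downward-closed constraints.

Several ingredients are borrowed. Grouping types by service probability and deleting cheap lotteries are from AFHH. Resampling reports is from \citet{HL10}, and discarding service to meet a target probability is used by \citet{A11} and \citet{LS11}. Environments made of disjoint groups are a standard source of lower bounds \citep{BIK07}. Lemma~\ref{l:entropy} rests on Shearer's inequality \citep{CGFS86}. Lemma~\ref{l:rhc} is a reverse hypercontractive inequality of the kind proved by \citet{B82} and \citet{MOS13}; we derive the exponents that we need. The test in Theorem~\ref{t:general} resembles the cross checking of \citet{HH13}.

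\paragraph{Organization.}
Section~\ref{s:warm} proves the two lower bounds. Section~\ref{s:model} gives the general model and defines capped revenue curves. Sections~\ref{s:impl} and~\ref{s:approx} construct and analyze the capped mechanism. Section~\ref{s:ext} proves the equivalence theorems.

\section{Warmup: Single-dimensional Preferences with a Budget}
\label{s:warm}

\paragraph{Model.}
In this section a \emph{budgeted agent} has a value $v$ for service and can be charged any amount in $[0,1]$, whether or not she is served. Her utility is the value she receives minus her payment. The agents are partitioned into groups, and a set is feasible if it lies within one group.

\paragraph{Marginal revenue.}
Let $R(q)$ be the optimal revenue from a single agent who is served with ex ante probability $q$. The mechanism of AFHH assigns the agents independent, uniformly distributed quantiles $q_i$. It serves a feasible set that maximizes $\sum_i R_i'(q_i)$. Its failure lies in this allocation rule, and no choice of payments can repair it.

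\begin{proposition}\label{p:mr}
There are instances in which every individually rational mechanism with the marginal revenue allocation rule earns an $O(\log n/(\sqrt n\,\log\log n))$ fraction of the optimal revenue.
\end{proposition}

\begin{proof}
Take $k$ groups of $k$ budgeted agents with known value $k$. Let $s=O(\log k/\log\log k)$ be the least integer with $s!\ge k^3$. Add one agent, in a group of her own, with known value $ks$ and no budget. The raffle earns $k^2$.

A budgeted agent has $R(q)=\min\{kq,1\}$. Her marginal revenue is $k$ with probability $1/k$, and zero otherwise. The additional agent always has marginal revenue $ks$. She wins unless some group has $s$ members with positive marginal revenue, which has probability at most $k/s!\le 1/k^2$. The expected value of the agents served, and hence the revenue, is at most $ks+1$.
\end{proof}

\paragraph{Dominant strategies.}
A budgeted agent may pay in full for a chance of service that arises only when the others' types are unusual. She will not do so if she can see that their types are ordinary.

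\begin{proposition}\label{p:gap}
There are instances with i.i.d.\ budgeted agents in which every individually rational dominant-strategy mechanism earns an $O(\log\log n/\log n)$ fraction of the optimal Bayesian revenue.
\end{proposition}

\begin{proof}
Fix $L\ge2$ and put $p=L^{-2}$. Take $G=p^{-L}$ groups of size $L$, so $n=L^{2L+1}$. Each agent is \emph{high}, with value $V=2pG$, with probability $p$. Otherwise her value is zero.

Consider the mechanism that charges $1$ for a high report and serves a uniformly random group among those whose members all report high, if there is one. The expected number of other such groups is below one. By Jensen's inequality a high agent is served with probability at least $p^{L-1}/2=1/V$. The mechanism is thus Bayesian incentive compatible and interim individually rational. It earns $np=LpG$.

Now take a dominant-strategy mechanism. By interim individual rationality, a zero report is never charged. So on every profile a high agent who is served with probability $y_i$ pays at most $\min\{1,Vy_i\}$ in expectation. Agents who are the only high member of their group cannot be served together, so they pay at most $V$ in total. The expected number of other high agents is at most $np\cdot Lp=pG$. The revenue is therefore at most $3pG$. The ratio is at least $L/3$, and $L=\Theta(\log n/\log\log n)$.
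\end{proof}

Both bounds extend to all $n$ by adding agents with value zero.

\section{Multi-dimensional and Nonlinear Preferences}
\label{s:model}

\paragraph{Bayesian mechanism design.}
Each agent has a type $t$, drawn independently of the others from a known distribution with full support. She receives an outcome $w$, which specifies a payment of either sign and anything else she cares about. Her utility $u(t,w)$ is arbitrary, and she evaluates lotteries by expected utility. There is a \emph{null outcome} $\nul$ with zero payment and zero utility for all types. Type and outcome spaces are finite, but no bound depends on their sizes. (Payments in $[0,1]$, as above, are lotteries over $\{0,1\}$.)

A \emph{pricing} assigns to each type $t$ a lottery $w(t)$, called her \emph{entry}, such that
\[
u(t,w(t))\ \ge\ \max\{0,\ u(t,w(t'))\}\qquad\text{for all }t,t'.
\]
A mixture of pricings, with weights that do not depend on the type, is a pricing.

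A mechanism is \emph{Bayesian} if each agent's interim outcome rule is a pricing. It is \emph{dominant-strategy} if her outcome rule is a pricing for every fixed profile of the other reports. Both notions include individual rationality, and both take expectations over the mechanism's own coins. The optimal revenue of a Bayesian mechanism is $\OPT$.

\paragraph{Environments.}
Each outcome has a \emph{footprint} in $\{0,1,\dots,d\}$, and $\nul$ has footprint $0$. The feasibility constraint is a set of footprint profiles. It is \emph{downward closed}: changing any footprints to $0$ preserves feasibility. All our mechanisms are feasible for every realization of their coins.

The environment is \emph{service constrained} if $d=1$. In this case let $\poly\subseteq[0,1]^n$ be the convex hull of the feasible profiles. We assume that each agent can be served alone. Let $\chi\le n$ be the least number with $(1/\chi,\dots,1/\chi)\in\poly$, and put
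\[
K=\lceil\log_2\chi\rceil+2,\qquad \Gamma=\{2^{-1},\dots,2^{-K}\}.
\]
Any larger $K$, such as $\lceil\log_2n\rceil+2$, may be used instead.

Our mechanisms first \emph{select} a feasible footprint profile and then fill in outcomes as follows.

\begin{lemma}\label{l:deliver}
Fix a target lottery for an agent, and let $x_j$ be the probability that it has footprint $j$. Suppose that she is selected for each footprint $j\ge1$ with probability $\pi_j\ge x_j$. Then she can be given exactly the target lottery, always with either her selected footprint or footprint $0$.
\end{lemma}

\begin{proof}
If she is selected for $j\ge1$, retain $j$ with probability $x_j/\pi_j$, and otherwise change it to $0$. The footprint now has the target distribution. Draw her outcome from the target conditioned on this footprint.
\end{proof}

\paragraph{Capped revenue curves.}
From here until Section~\ref{s:beyond} the environment is service constrained. We write $x(t)$ for the probability that type $t$ is served.

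\begin{definition}
For a cap $\gamma$ and $q\in[0,1]$, the \emph{capped revenue curve} $R^\gamma(q)$ is the maximum revenue of a pricing with $x(t)\le\gamma$ for all $t$ and $\E[x(t)]\le\gamma q$.
\end{definition}

This is the value of a single-agent linear program. It is non-negative, non-decreasing, concave, and piecewise linear in $q$. Its value $r=R^\gamma(0)$ at zero does not depend on $\gamma$. At kinks we use the right derivative.

\section{Implementation}
\label{s:impl}

Fix an agent and a cap $\gamma$. For $\ell=1,2,\dots$ let $M_\ell$ be a pricing that attains $R^\gamma(2^{-\ell})$, and write its service probabilities as $\gamma b_\ell(t)$. Thus $b_\ell(t)\le1$ and $\E[b_\ell(t)]\le2^{-\ell}$. Let $M_\infty$ attain $R^\gamma(0)$; it never serves the agent.

These pricings need not serve nested sets of types. Since their ex ante probabilities decrease geometrically, one map from types to quantiles can nevertheless accommodate all of them.

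\begin{lemma}\label{l:quantile}
There is a randomized map from types $t$ to quantiles $q$ such that $q$ is uniform on $[0,1]$ for a random type, and $\Prb[q\le2^{1-\ell}\mid t]\ge b_\ell(t)$ for all $t$ and $\ell$.
\end{lemma}

\begin{proof}
Draw $U$ uniformly from $[0,1]$ and let
$Z=\inf\big(\{1\}\cup\{2^{1-\ell}:U<b_\ell(t)\}\big)$.
For a random type and $0<a<1$, a union bound gives
\[
\Prb[Z\le a]\le\sum_{\ell:\,2^{1-\ell}\le a}2^{-\ell}\le a .
\]
When $Z=z$, draw $q$ uniformly from the interval between $\Prb[Z<z]$ and $\Prb[Z\le z]$. Then $q$ is uniform and $q\le Z$. Finally, $Z\le2^{1-\ell}$ whenever $U<b_\ell(t)$.
\end{proof}

For $\hat q\in(0,1]$ let $\ell(\hat q)$ be the least $\ell\ge1$ with $2^{1-\ell}\le\hat q$, and put $\ell(0)=\infty$. Then $2^{-\ell(\hat q)}\ge\hat q/4$. By concavity, $M_{\ell(\hat q)}$ earns at least $R^\gamma(\hat q)/4$.

\begin{definition}\label{d:mech}
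The \emph{capped marginal revenue mechanism} is the following.
\begin{enumerate}
\item Draw the caps $\gamma_i$ independently and uniformly from $\Gamma$.
\item Map each report to a quantile $q_i$ by Lemma~\ref{l:quantile}. Let $m_i$ be the derivative of $R_i^{\gamma_i}$ at $q_i$.
\item Choose $y$ to maximize
\begin{equation}\label{e:lp}
\sum\nolimits_i m_i\,y_i/\gamma_i\qquad\text{subject to } y\in\poly\text{ and }y_i\le\gamma_i\text{ for all }i,
\end{equation}
breaking ties lexicographically. Select a random feasible set with marginals $y$.
\item For each agent $i$, hold the caps and the other quantiles fixed. Let $z_i(q)$ be the value that $y_i/\gamma_i$ would take if her quantile were $q$. Define a random \emph{critical quantile} $\hat q_i$ by $\Prb[\hat q_i\ge q]=z_i(q)$ for almost all $q$. Using Lemma~\ref{l:deliver}, give her the entry for her report in the mixture, over $\hat q_i$, of the pricings $M_{\ell(\hat q_i)}$.
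\end{enumerate}
\end{definition}

Let $\mathrm{CMR}$ denote the expected optimal value of~\eqref{e:lp} under truthful reports.

\begin{proposition}\label{p:impl}
The mechanism is well defined, feasible, and dominant-strategy. Its revenue is at least $\frac14\big(\sum_i r_i+\mathrm{CMR}\big)$.
\end{proposition}

\begin{proof}
Fix an agent, the caps, and the other quantiles, and drop her subscript. The constraints of~\eqref{e:lp} do not depend on her report, and her coefficient is non-increasing in her quantile. Comparing the optimal solutions for two different coefficients shows that $z$ is non-increasing. So $\hat q$ is well defined.

Given report $t$, her quantile has a density, because it is uniform for a random type. She is selected with probability
\[
\gamma\,\E[z(q)\mid t]=\gamma\Prb[q\le\hat q\mid t]\ \ge\ \gamma\,\E[b_{\ell(\hat q)}(t)],
\]
where $\hat q$ is independent of $q$ and $b_\infty=0$. The right side is the service probability of her target entry, so Lemma~\ref{l:deliver} applies.

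The distribution of $\hat q$ does not depend on her report. She therefore faces a pricing, whatever the others report. Its revenue is at least
\[
\tfrac14\E[R^\gamma(\hat q)]=\tfrac14\Big(r+\int_0^1(R^\gamma)'(q)\,z(q)\,dq\Big).
\]
Her quantile is uniform and independent of the quantities we fixed. Taking expectations and summing over agents gives the claim.
\end{proof}

\section{Approximation}
\label{s:approx}

We compare $\mathrm{CMR}$ with $\OPT$ in two steps. The first step bounds $\OPT$ by a sum of $K$ capped revenues per agent. The second exhibits a solution of~\eqref{e:lp} that collects an $\Omega(1/K)$ fraction of this sum. Both steps group the types of a given mechanism into classes.

\begin{lemma}\label{l:class}
Let a mechanism have interim service probabilities $x_i(\cdot)$. Each type $t$ of each agent $i$ can be assigned a \emph{class} $c_i(t)\in\Gamma$ with $x_i(t)\le8c_i(t)$, so that the following holds. There is a randomized rule $A$ from class profiles to feasible sets such that, for every class $\gamma$ that agent $i$ can have,
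\[
\Prb[i\in A(c)\mid c_i=\gamma]\ge2\gamma .
\]
\end{lemma}

\begin{proof}
With probability $1/2$ run the given allocation rule. Otherwise use a lottery that serves each agent with probability $1/\chi$. Type $t$ is served with probability $y_i(t)=x_i(t)/2+1/(2\chi)$.

Let $c_i(t)$ be the largest power of two that is at most $y_i(t)/2$. Then $c_i(t)\in\Gamma$ and $x_i(t)\le2y_i(t)\le8c_i(t)$. The rule $A$ draws a type for each agent conditioned on her class and runs this mixture.
\end{proof}

\subsection{Agent-based Approximation}

\begin{lemma}\label{l:agent}
Take a pricing and a set $C$ of types of probability $\pi$, each served with probability at most $8\gamma$. The revenue from the types in $C$ is at most $8R^\gamma(\pi)$.
\end{lemma}

\begin{proof}
We may assume $\pi>0$. Mix each entry with $\nul$, keeping weight $1/8$ on the entry, and let $p(t)$ be the resulting expected payment. Let $\lambda\ge0$ be a supergradient of $R^\gamma$ at $\pi$. Offer only $\nul$ and the scaled entries of the types $t\in C$ with $p(t)\ge\lambda$. These types keep their own entries, and every other type takes a favorite option.

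Let $N$ be the probability that one of the entries is taken, and let $S$ be the revenue. Every entry serves with probability at most $\gamma$, so
\[
S\le R^\gamma(N)\le R^\gamma(\pi)+\lambda(N-\pi).
\]
Every entry costs at least $\lambda$, so
\[
S-\lambda N\ge\E[(p(t)-\lambda)^+\mathbf 1_C]\ge\E[p(t)\mathbf 1_C]-\lambda\pi .
\]
Hence $\E[p(t)\mathbf 1_C]\le R^\gamma(\pi)$.
\end{proof}

Apply Lemma~\ref{l:class} to the optimal mechanism, and let $\pi_i(\gamma)=\Prb[c_i=\gamma]$. Its interim outcome rules are pricings, so Lemma~\ref{l:agent} gives
\begin{equation}\label{e:upper}
\OPT\le8\sum\nolimits_i\sum\nolimits_{\gamma\in\Gamma}R_i^\gamma(\pi_i(\gamma)).
\end{equation}

\subsection{Feasibility-based Approximation}

The next lemma says that revealing few coordinates often leaves the probability of an event intact.

\begin{lemma}\label{l:entropy}
Let $c$ have independent coordinates, and let $E$ be an event of probability $y\ge2^{-K}$. Let $\Lambda$ be a random set, independent of $c$ and $E$, that contains each coordinate with probability $1/K$. With probability at least $1/16$ over $\Lambda$ and $c_\Lambda$, we have $\Prb[E\mid c_\Lambda]\ge y/2$.
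\end{lemma}

\begin{proof}
Let $P$ be the law of $c$, and $Q$ its law given $E$. Their likelihood ratio is at most $1/y$, so the relative entropy in bits satisfies $D(Q\|P)\le K$.

By the chain rule $D(Q\|P)=\sum_jD_j$, where $D_j$ is the expected divergence of $c_j$ from $P_j$ given all earlier coordinates. By convexity, conditioning on fewer coordinates can only lower this term. So $D(Q_\Lambda\|P_\Lambda)\le\sum_{j\in\Lambda}D_j$ for each fixed $\Lambda$. Consequently the two laws of the pair $(\Lambda,c_\Lambda)$, which we again call $Q$ and $P$, have relative entropy at most $1$.

Their likelihood ratio is $\Prb[E\mid c_\Lambda]/y$. Let $B$ be the event that this ratio is at least $1/2$. Then $Q(B)\ge1/2$. Applying the data processing inequality to the indicator of $B$ gives
\[
1\ \ge\ Q(B)\log_2\frac1{P(B)}-1\ \ge\ \frac12\log_2\frac1{P(B)}-1 .
\]
Thus $P(B)\ge1/16$.
\end{proof}

\begin{theorem}\label{t:main}
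For arbitrary preferences and any downward-closed service constrained environment, the capped marginal revenue mechanism is dominant-strategy and earns at least $\OPT/(512K)$. Here $K=O(\log n)$.
\end{theorem}

\begin{proof}
Call agent $i$ \emph{live} if $q_i\le\pi_i(\gamma_i)$, and let $\Lambda$ be the set of live agents. The probability that $i$ is live and has cap $\gamma$ is $\pi_i(\gamma)/K$. This has three consequences.
\begin{itemize}
\item Each agent is live independently with probability $1/K$.
\item Given $\Lambda$, the caps $\gamma_\Lambda$ have the same law as the classes $c_\Lambda$.
\item Given $\Lambda$ and $\gamma_\Lambda$, the quantile of a live agent $i$ is uniform on $[0,\pi_i(\gamma_i)]$.
\end{itemize}

Let $g_i=\Prb[i\in A(c)\mid c_\Lambda=\gamma_\Lambda]$, with $A$ as in Lemma~\ref{l:class}. The vector $g$ lies in $\poly$. Set $y_i=\gamma_i$ if $i$ is live and $g_i\ge\gamma_i$, and set $y_i=0$ otherwise. Then $y\le g$, so $y$ is feasible for~\eqref{e:lp} by downward closure.

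Condition on agent $i$ being live with cap $\gamma$. Apply Lemma~\ref{l:entropy} to the other agents' classes and the event $i\in A(c)$, whose probability is at least $2\gamma$. It gives $g_i\ge\gamma$ with probability at least $1/16$. This event is independent of $q_i$, and $\int_0^\pi(R_i^\gamma)'=R_i^\gamma(\pi)-r_i$. Therefore
\[
\mathrm{CMR}\ \ge\ \frac1{16K}\sum\nolimits_i\sum\nolimits_{\gamma\in\Gamma}\big(R_i^\gamma(\pi_i(\gamma))-r_i\big).
\]
Since $|\Gamma|=K$ and $r_i\ge0$, inequality~\eqref{e:upper} yields $\sum_ir_i+\mathrm{CMR}\ge\OPT/(128K)$. Proposition~\ref{p:impl} completes the proof.
\end{proof}

\section{Dominant-strategy Extension Theorems}
\label{s:ext}

Theorem~\ref{t:main} concerns revenue, and its mechanism is unrelated in form to the optimal one. We now show that \emph{any} Bayesian mechanism can be reproduced in dominant strategies, type by type, at a smaller scale.

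\begin{definition}
Let $\mech$ have interim outcome rules $w_i(\cdot)$. A \emph{$\delta$-copy} of $\mech$ is a feasible mechanism in which, on every profile $t$, agent $i$ receives the lottery
\[
s_i(t_{-i})\,w_i(t_i)+\big(1-s_i(t_{-i})\big)\,\nul ,
\]
for some functions $s_i$ with values in $[0,1]$ and $\E[s_i]\ge\delta$.
\end{definition}

An agent cannot influence her own scale $s_i$. A copy of a Bayesian mechanism is therefore dominant-strategy. The definition does not mention utilities, so one copy works for all preferences under which $\mech$ is Bayesian. By mixing further with $\nul$ we can make $\E[s_i]=\delta$ for all $i$.

\subsection{Resampling}

For a function $h$ on a finite product probability space, let $T_\rho h(t)$ be the expectation of $h$ when each coordinate of $t$ is independently \emph{kept} with probability $\rho$ and otherwise resampled. For $0<p<1$ write $\|h\|_p=(\E h^p)^{1/p}$. The following inequality is proved in Appendix~\ref{a:rhc}.

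\begin{lemma}\label{l:rhc}
Let $0<\alpha\le\beta\le1/2$, and let $M>1$ satisfy $\beta\ln M\le1$. Suppose that
\[
0\le\rho\le\min\Big\{\frac{\alpha\ln M}{16},\ \sqrt{\frac{\alpha\beta}{32M}}\Big\}.
\]
Then $\E[g\,T_\rho h]\ge\|h\|_{1-\alpha}\|g\|_{1-\beta}$ for all non-negative functions $g$ and $h$.
\end{lemma}

\begin{corollary}\label{c:tail}
Let $L\ge2$, and let $h$ take values in $[0,1]$ and have mean $x\ge e^{-L}$. Then
\[
\Prb[T_\rho h<x/e^2]\ \le\
\begin{cases}
e^{-L}&\text{if }\rho=1/(32L),\\
e^{-\sqrt{L/2}}&\text{if }\rho=\ln(2L)/(128L).
\end{cases}
\]
\end{corollary}

\begin{proof}
Put $\alpha=1/(2L)$. In the first case take $\beta=\alpha$ and $M=e$. In the second take $\beta=\sqrt\alpha$ and $M=\alpha^{-1/4}$. In both cases $\beta\ln M\le1$ and $\rho=\alpha\ln M/16$. The remaining condition of Lemma~\ref{l:rhc} holds in the first case because $\sqrt{32e}<16$, and in the second because $\alpha^{-1/8}\ge\frac18\ln(1/\alpha)$.

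Let $g$ be the indicator of the event in question, and suppose that its probability $b$ is positive. Since $h^{1-\alpha}\ge h$,
\[
bx/e^2>\E[g\,T_\rho h]\ge x^{1/(1-\alpha)}b^{1/(1-\beta)}\ge bx\cdot x^{2\alpha}b^{2\beta}\ge bx\cdot b^{2\beta}/e .
\]
Hence $b<e^{-1/(2\beta)}$.
\end{proof}

\subsection{Service Constrained Environments}

\begin{theorem}\label{t:tight}
In a downward-closed service constrained environment, every mechanism has a $\delta$-copy with $\delta=\Omega(\log K/K)$, and hence with $\delta=\Omega(\log\log n/\log n)$. The latter rate cannot be improved.
\end{theorem}

\begin{proof}
Take the classes and the rule $A$ of Lemma~\ref{l:class}. Put $L=\max\{50,K\}$ and $\rho=\ln(2L)/(128L)$. Keep the class of each report with probability $\rho$, and otherwise resample it. Run $A$, and select the agents it serves whose classes were kept.

Let $h_{i,\gamma}(c_{-i})=\Prb[i\in A(\gamma,c_{-i})]$. Its mean is at least $2\gamma\ge e^{-L}$. An agent who reports a type of class $\gamma$ is selected with probability $\rho\,T_\rho h_{i,\gamma}(c_{-i})$.

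Call agent $i$ \emph{clear} if $T_\rho h_{i,\gamma}(c_{-i})\ge2\gamma/e^2$ for every class $\gamma$ that she could report. This depends only on the other reports. By Corollary~\ref{c:tail} she fails to be clear with probability at most $Le^{-\sqrt{L/2}}\le1/2$.

A clear agent with any report $t$ is selected with probability at least $2\rho\,c_i(t)/e^2\ge\rho\,x_i(t)/(4e^2)$. Set $s_i=\rho/(4e^2)$ if she is clear, and $s_i=0$ otherwise. Lemma~\ref{l:deliver} now gives a copy with $\delta=\rho/(8e^2)$. Proposition~\ref{p:gap} shows that the rate is optimal.
\end{proof}

\subsection{General Downward-closed Environments}
\label{s:beyond}

With $d$ footprints there can be exponentially many essentially different entries, too many for a union bound over an agent's possible reports. We instead make a shortfall at the \emph{actual} reports so unlikely that an agent who suffers one can be served alone. The difficulty is to arrange this without letting any agent influence her own scale.

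\begin{theorem}\label{t:general}
In a downward-closed environment with $n\ge2$ agents and $d$ non-zero footprints, every mechanism $\mech$ has a $\delta$-copy with $\delta=\Omega(1/\log(nd))$. The copy needs only samples from the type distributions, the interim lotteries of the reported types, and $O((nd)^2\log(nd))$ runs of $\mech$.
\end{theorem}

\begin{proof}
Put $L=\ln(4nd)$, $\rho=1/(32L)$, $\theta=\rho/(4e^2)$, and $N=\lceil8(nd)^2/\theta\rceil$. For $j\ge1$ let $x_{ij}$ be the probability of footprint $j$ in the lottery $w_i(t_i)$. It depends only on the report of $i$. Call the pair $(i,j)$ \emph{large} if $x_{ij}\ge1/(nd)$.

Draw $N$ independent \emph{scenarios}. A scenario consists of a set that keeps each agent independently with probability $\rho$, a fresh type profile, and coins for $\mech$. In each scenario run $\mech$ on the reports of the kept agents and the fresh types of the others.

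Let $F_{ij}$ be the fraction of scenarios in which $i$ is kept and gets footprint $j$. For $k\ne i$, let $F^k_{ij}\le F_{ij}$ be the fraction in which, in addition, $k$ is not kept. We use two tests.
\begin{itemize}
\item Agent $i$ is \emph{short} if $F_{ij}<\theta x_{ij}$ for some large pair $(i,j)$.
\item Agent $k$ is \emph{clear} if $F_{ij}^k\ge\theta x_{ij}$ for all large pairs $(i,j)$ with $i\ne k$.
\end{itemize}
Whether $k$ is clear does not depend on her own report. If $i$ is short, then no other agent is clear. So at most one agent is both short and clear.

Select footprints by one of three rules, each used with probability $1/3$.
\begin{enumerate}
\item Pick a scenario uniformly, and select the footprints that its kept agents receive.
\item Pick a pair $(i,j)$ uniformly. If $x_{ij}>0$, select $i$ alone for $j$.
\item If some agent $i$ is short and clear, select her alone, for each footprint $j$ with probability $x_{ij}$.
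\end{enumerate}
All three selections are feasible by downward closure.

Given the reports and the scenarios, a clear agent $i$ is selected for each $j\ge1$ with probability at least $\theta x_{ij}/3$. Rule~2 ensures this if $(i,j)$ is not large. For large pairs, rule~1 ensures it if she is not short, and rule~3 if she is. All these selection probabilities can be computed exactly from the $N$ runs. By Lemma~\ref{l:deliver} we can give every clear agent her interim lottery scaled by $\theta/3$, and every other agent $\nul$. Averaging over the scenarios gives a copy, with $s_k(t_{-k})=\frac\theta3\Prb[k\text{ is clear}\mid t_{-k}]$.

It remains to show that $k$ is clear with probability at least $1/2$. Fix $i\ne k$, a report $t_i$, and a large pair $(i,j)$. Let $h$ be the probability that $\mech$ gives $i$ footprint $j$, averaged over the type of $k$ and viewed as a function of the remaining $n-2$ types. Its mean is $x_{ij}\ge e^{-L}$.

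Given the reports, each scenario counts toward $F_{ij}^k$ independently with probability $\mu=\rho(1-\rho)T_\rho h$. By Corollary~\ref{c:tail}, $\mu\ge2\theta x_{ij}$ except with probability $1/(4nd)$. When this bound holds, Chebyshev's inequality gives
\[
\Prb[F_{ij}^k<\theta x_{ij}]\le\frac4{N\mu}\le\frac{2nd}{N\theta}\le\frac1{4nd}.
\]
A union bound over at most $nd$ pairs finishes the proof, with $\delta=\theta/6$.
\end{proof}

\subsection{Consequences and Limits}

An objective is \emph{separable} if it is the expectation of $\sum_i\phi_i(t_i,w_i)$, where $\phi_i(t,\nul)=0$. Revenue, welfare, and consumer surplus are examples. A copy with $\E[s_i]=\delta$ for all $i$ multiplies every separable objective by exactly $\delta$.

\begin{corollary}
For arbitrary preferences and any separable objective, the optimal dominant-strategy mechanism approximates the optimal Bayesian mechanism within the following factors, under any downward-closed constraint:
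\begin{enumerate}
\item $O(\log n/\log\log n)$ in service constrained environments;
\item $O(\log(nm))$ when each agent receives one of $m$ items, or any number of $m$ identical units;
\item $O(\log n+k\log(m+1))$ when each agent receives at most $k$ of $m$ items.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:tight}, and Theorem~\ref{t:general} with $d=m$ and with $d\le(m+1)^k$.
\end{proof}

By the revelation principle, the same factors apply to the outcome of any Bayes--Nash equilibrium of any auction that agents may decline to enter. The next example shows that the dependence on $d$ cannot be removed from Theorem~\ref{t:general}.

\begin{example}
Let types be uniform on $[n]$, and let the $d=n^n$ footprints be the vectors in $[n]^n$. A profile is feasible if all its non-zero footprints are equal. Let $\mech$ give every agent the reported type profile as her footprint.

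Consider a copy at profile $t$. There are $(n-1)^{n-1}$ vectors that agree with $t$ only in coordinate $i$, and agent $i$ receives each with probability $s_in^{1-n}$. These events are disjoint across agents. So $\sum_is_i\le(1-1/n)^{1-n}\le e$, and $\delta\le e/n=O(\log\log d/\log d)$.
\end{example}

Two gaps remain. Theorems~\ref{t:main} and~\ref{t:general} are each a doubly logarithmic factor away from our lower bounds; only Theorem~\ref{t:tight} is tight. Also, for unrestricted combinatorial auctions $d$ is exponential in the number of items, and Theorem~\ref{t:general} gives only a linear bound. We do not know whether, for arbitrary preferences, revenue alone can be approximated there within a factor polylogarithmic in $n$.

\appendix
\section{Proof of Lemma~\ref{l:rhc}}
\label{a:rhc}

\paragraph{A scalar inequality.}
For $\eta\in\{\alpha,\beta\}$ and $a\ge0$, let
\[
\varphi_\eta(a)=1+(1-\eta)(a-1)-a^{1-\eta}.
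\]
This function is convex and non-negative, with $\varphi_\eta(1)=\varphi_\eta'(1)=0$.

On $(0,1]$ we have $\varphi_\eta''\ge\eta/2$. On $[1,\infty)$ the derivative $\varphi_\eta'(a)=(1-\eta)(1-a^{-\eta})$ is concave, so
\[
\varphi_\eta(a)\ge\tfrac12(a-1)\varphi_\eta'(a)\ge\tfrac14(a-1)(1-a^{-\eta}).
\]
We also have $1-e^{-z}\ge z/2$ for $z\in[0,1]$, and $\ln a\ge(a-1)/M$ for $a\in[1,M]$. Since $\eta\ln M\le1$, these facts give
\[
\varphi_\eta(a)\ \ge\
\begin{cases}
\eta(1-a)^2/4&\text{if }0\le a\le1,\\
\eta(a-1)^2/(8M)&\text{if }1\le a\le M,\\
\eta(a-1)(\ln M)/8&\text{if }a\ge M.
\end{cases}
\]

We claim that for all $a,b\ge0$,
\begin{equation}\label{e:scalar}
-2\rho(a-1)(b-1)\le\varphi_\alpha(a)+\varphi_\beta(b).
\end{equation}
Only the case in which $a$ and $b$ lie on opposite sides of $1$ needs proof. If the larger is at least $M$, use the third bound, together with $2\rho\le\alpha(\ln M)/8$ and the fact that the smaller is within $1$ of $1$. Otherwise, the first two bounds and the AM--GM inequality show that the right side is at least $2\sqrt{\alpha\beta/(32M)}\,|a-1||b-1|$. This proves~\eqref{e:scalar}.

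\paragraph{One coordinate.}
The inequality is homogeneous, and trivial if either function vanishes. So assume $\E h=\E g=1$. Put $X=\E[\varphi_\alpha(h)]=1-\E[h^{1-\alpha}]$ and $Y=\E[\varphi_\beta(g)]=1-\E[g^{1-\beta}]$. Both lie in $[0,1]$. By~\eqref{e:scalar},
\[
\E[g\,T_\rho h]=1+\rho\,\E[(h-1)(g-1)]\ \ge\ 1-\frac{X+Y}2\ \ge\ (1-X)(1-Y).
\]
Finally, $\|h\|_{1-\alpha}=(1-X)^{1/(1-\alpha)}\le1-X$, and likewise $\|g\|_{1-\beta}\le1-Y$.

\paragraph{Many coordinates.}
We use induction. Let $t$ be a random point and $t'$ its resampled version, so that $\E[g\,T_\rho h]=\E[g(t)h(t')]$. Define $H(a)=\|h(a,\cdot)\|_{1-\alpha}$ and $G(a)=\|g(a,\cdot)\|_{1-\beta}$. Condition on $t_1$ and $t_1'$ and apply the inductive hypothesis to the remaining coordinates. Then apply the one-coordinate case:
\[
\E[g(t)h(t')]\ \ge\ \E[G(t_1)H(t_1')]\ \ge\ \|H\|_{1-\alpha}\|G\|_{1-\beta}=\|h\|_{1-\alpha}\|g\|_{1-\beta}.
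\]
This completes the proof. \qed

\end{document}
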